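\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Sacks}{\mathbb{S}}
\newcommand{\Poset}{\mathbb{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\title{A Short Proof of Stepr\={a}ns's Theorem on Smooth Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stepr\={a}ns proved that, consistently, fewer sets with
$(n+1)$-dimensional tangent planes than sets with $n$-dimensional ones are
needed to cover $\Reals^m$. A short proof will be given. The forcing and
the fusion argument involve no geometry, no selection theorem is used, and
successor and limit stages are treated together.
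\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the number of smooth sets needed to cover a
Euclidean space. Let $P_{n,m}$ be the set of $n$-dimensional linear
subspaces of $\Reals^m$, and let $\pi_L$ be the orthogonal projection onto
$L$. The metric $d(L,L')=\|\pi_L-\pi_{L'}\|$ makes $P_{n,m}$ compact. For
$v\neq0$ let $\rho(v,L)=\|v-\pi_Lv\|/\|v\|$, the sine of the angle between
$v$ and $L$. Then $\rho(v,L')\leq\rho(v,L)+d(L,L')$.

\begin{defin}
A subspace $L$ is tangent to $A\subseteq\Reals^m$ at $a$ if
$\rho(a'-a,L)\to0$ as $a'\to a$ within $A\setminus\{a\}$. The set $A$ is
$n$-smooth if at each of its points some member of $P_{n,m}$ is tangent to
it. The least size of a cover of $\Reals^m$ by $n$-smooth sets is
$\dd_{m,n}$.
\end{defin}

Clearly $\dd_{m,n+1}\leq\dd_{m,n}\leq2^{\aleph_0}$ for $n<m$. The main
theorem of Stepr\={a}ns \cite{st95} is that the first inequality can be
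strict.\footnote{In the statement of Theorem 4.1 of \cite{st95} the
inequality is printed backwards. The direction given here is the one
argued for there.} It is reproved below as Theorem~\ref{main}. The journal
version \cite{st99} deals with continuously smooth surfaces, and these are
covered by Corollary~\ref{C1}.

The outline is Stepr\={a}ns's: iterate a Sacks-like forcing with
$(n+1)$-fold branching, go to the first stage at which a given point
appears, find a tangent plane by compactness, and build a smooth set by
fusion. The argument of \cite{st95} is shortened in three ways.
\begin{itemize}
\item One explicit series turns the lower bound into a statement about
trees. So an ordinary tree forcing, independent of $m$, can be used, and
the lemmas on Borel hulls and relative category are not needed.
\item The tangent plane is just a name for a cluster point. This replaces
the elementary submodel, the Polish space of generic filters, the von
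Neumann selection and the passage to a comeagre set of continuity.
\item Apart from compactness, the only geometric fact used about
conditions is that $n+1$ points lie in an affine $n$-plane. This holds at
every stage, so a single combinatorial fusion replaces the separate
geometric constructions for limit and successor stages.
\end{itemize}
Only standard facts about product forcing and proper iterations are quoted
in the proof of Theorem~\ref{main}.

\section{A lower bound}

For $u\in{}^{<\omega}(n+1)$ let
$[u]=\{z\in{}^\omega(n+1):u\subseteq z\}$.

\begin{defin}
A sequence $u$ is a fork of $Z\subseteq{}^\omega(n+1)$ if $Z$ meets
$[u\cat i]$ for every $i\leq n$. A set is thin if it is closed and has only
finitely many forks.
\end{defin}

The ideal generated by sets without forks was studied by Newelski and
Ros{\l}anowski \cite{nero}. Geschke and Kojman \cite{geko} used it to
analyse covers by convex sets, and the next lemma is in the same spirit.

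\begin{lemma}\label{lower}
If $1\leq n\leq m$, then ${}^\omega(n+1)$ is the union of at most
$\aleph_0\cdot\dd_{m,n-1}$ thin sets.
\end{lemma}

\begin{proof}
Let $v_0=0$, let $v_1,\dots,v_n\in\Reals^m$ be orthonormal, and put
$$\varphi(z)=\sum_{k\in\omega}\frac{v_{z(k)}}{k!}
\qquad\text{for }z\in{}^\omega(n+1).$$
If $z$ and $z'$ first differ at $k\geq1$, then
$k!\,(\varphi(z')-\varphi(z))$ is within $2/k$ of $v_{z'(k)}-v_{z(k)}$.
It is enough to cover $Z=\varphi^{-1}(A)$ by countably many thin sets
whenever $A$ is $(n-1)$-smooth.

Suppose that $z\in Z$ extends infinitely many forks of $Z$. Fix $i$ such
that, for infinitely many $k$, the sequence $z\rest k$ is a fork of $Z$ and
$z(k)=i$. Given $j\neq i$, pick $z_k\in Z\cap[(z\rest k)\cat j]$ for each
such $k$. Then $k!\,(\varphi(z_k)-\varphi(z))\to v_j-v_i$. So any subspace
tangent to $A$ at $\varphi(z)$ contains the $n$ independent vectors
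$v_j-v_i$, $j\neq i$. This contradicts the choice of $A$.

Hence $Z=\bigcup_lZ_l$, where $Z_l$ consists of the points of $Z$ which
extend no fork of $Z$ of length at least $l$. All forks of $Z_l$ have
length less than $l$, and a set has the same forks as its closure. So
$\overline{Z_l}$ is thin.
\end{proof}

Thin sets are nowhere dense. The lemma, with $n+1$ in place of $n$,
therefore shows that $\dd_{m,n}$ is uncountable for $n<m$. In particular it
equals the covering number of the $\sigma$-ideal generated by the
$n$-smooth sets.

\section{Fans and fusion}

Fix $n\geq1$. The following partial order is the $(n+1)$-branching Sacks
forcing of \cite{nero}.

\begin{defin}
$\Sacks$ consists of the non-empty closed sets $C\subseteq{}^\omega(n+1)$
such that every $u$ with $C\cap[u]\neq\emptyset$ extends to a fork of $C$.
It is ordered by inclusion.
\end{defin}

Closed sets are reinterpreted in extensions by means of their trees. Let
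$\Poset_\alpha$, for $\alpha\leq\omega_2$, be the countable support
iteration of $\Sacks$. Each coordinate $p(\xi)$ of a condition is taken to
be a name forced outright to be in $\Sacks$, and off the support of $p$ it
is a fixed name for the whole space. The generic filter on $\Poset_\alpha$
is $G_\alpha$, and $g_\xi$ is the real added at coordinate $\xi$.

The forcing $\Sacks$ is proper (see \cite{ro}) and has size
$2^{\aleph_0}$. So, if $V$ satisfies the Continuum Hypothesis, the basic
theorems on proper iterations \cite[Chapter III]{sh} show that
$\Poset_{\omega_2}$ preserves cardinals, that it forces
$2^{\aleph_0}\leq\aleph_2$, and that every real of $V[G_{\omega_2}]$ lies
in some $V[G_\alpha]$ with $\alpha<\omega_2$.

If $C\in\Sacks$ is not contained in a closed set $F$, then some $C\cap[u]$
is a condition disjoint from $F$. This has two consequences. First, $g_\xi$
avoids every thin set coded in $V[G_\xi]$. Second, for $r\in\Poset_\alpha$,
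\begin{equation}\label{generic}
r\in G_\alpha\quad\text{if and only if}\quad
g_\xi\in r(\xi)\text{ for all }\xi<\alpha.
\end{equation}
Indeed, if $r'\in G_\alpha$ forces the right side, then each $r'\rest\xi$
forces $r'(\xi)\subseteq r(\xi)$, and so $r'\leq r$.

\begin{defin}
A sequence $(r_i)_{i\leq n}$ in $\Poset_\alpha$ is a fan at
$\gamma<\alpha$ if the conditions $r_i\rest\gamma$ are all equal and force
that, for some $u$, $r_i(\gamma)\subseteq[u\cat i]$ for every $i\leq n$.
The fan is below $r$ if every $r_i\leq r$. A set of fans is dense below $p$
if, for all $r\leq p$ and $\beta<\alpha$, it contains a fan below $r$ at
some $\gamma\geq\beta$.
\end{defin}

For example, let $r^{\gamma,i}$ result from $r$ on replacing $r(\gamma)$ by
the canonical name for $r(\gamma)\cap[u\cat i]$, where $u$ is the first
fork of $r(\gamma)$ in a fixed enumeration of ${}^{<\omega}(n+1)$. Then
$(r^{\gamma,i})_{i\leq n}$ is a fan at $\gamma$ below $r$.

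The rest of this section is a form of the fusion of Baumgartner and Laver
\cite{bala}. It is phrased with trees of conditions, and the copying step
in Lemma~\ref{build} is the usual one for such trees; see \cite{ro}. Given
ordinals $\beta_0,\beta_1,\dots$ below $\alpha$, write $s\sim_\xi t$ if
$s,t\in{}^{<\omega}(n+1)$ have the same length and $s(j)=t(j)$ for all
$j<|s|$ with $\beta_j\leq\xi$.

\begin{defin}
A fusion tree consists of conditions $p_s\in\Poset_\alpha$, for
$s\in{}^{<\omega}(n+1)$, and ordinals $\beta_k<\alpha$, for $k\in\omega$,
such that
\begin{itemize}
\item[(a)] $(p_{s\cat i})_{i\leq n}$ is a fan at $\beta_{|s|}$ below $p_s$;
\item[(b)] $p_s(\xi)=p_t(\xi)$ whenever $s\sim_\xi t$;
\item[(c)] each ordinal in the support of some $p_s$ equals $\beta_k$ for
infinitely many $k$.
\end{itemize}
\end{defin}

\begin{lemma}\label{fuse}
For any fusion tree, some $q\leq p_\emptyset$ forces that there is
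$b\in{}^\omega(n+1)$ with $p_{b\rest k}\in G_\alpha$ for all $k$.
\end{lemma}

\begin{proof}
In $V[G_\xi]$ define the tree $A_\xi=\{s:p_s\rest\xi\in G_\xi\}$ and, if
$\xi<\alpha$, the set
$$Q_\xi=\bigcap_{k\in\omega}\bigcup\{p_s(\xi):s\in A_\xi,\ |s|=k\}.$$
It will first be checked that $Q_\xi\in\Sacks$ if $A_\xi$ is infinite. In
that case $Q_\xi$ is a decreasing intersection of non-empty compact sets.
If $\xi$ is in none of the supports, it is the whole space. Otherwise let
$z\in Q_\xi$. By K\"onig's Lemma, $A_\xi$ has a branch $b$ with
$z\in p_{b\rest k}(\xi)$ for all $k$.

For each $k$ with $\beta_k=\xi$, clause (a) gives $u_k$ such that
$p_{(b\rest k)\cat i}(\xi)\subseteq[u_k\cat i]$ for all $i$. Then
$u_k\subseteq z$. Each later $u_l$ is a fork of a subset of
$[u_k\cat b(k)]$, so it is longer than $u_k$. Let $b'$ be obtained by
changing $b(k)$ to $i$. By (b),
$p_{b'\rest l}\rest\xi=p_{b\rest l}\rest\xi$ for all $l$, so $b'$ is also a
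branch of $A_\xi$. Therefore
$$\emptyset\neq\bigcap_lp_{b'\rest l}(\xi)\subseteq Q_\xi\cap[u_k\cat i].$$
Thus every $u_k$ is a fork of $Q_\xi$. By (c), $z$ extends infinitely many
forks of $Q_\xi$, as required.

Let $q(\xi)$ name $Q_\xi$ if $A_\xi$ is infinite, and the whole space
otherwise. This defines a condition with countable support. Suppose that
$q\in G_\alpha$. Induction on $\xi\leq\alpha$ shows that $A_\xi$ is
infinite. The tree $A_0$ is full. If $A_\xi$ is infinite, then
$g_\xi\in Q_\xi$, so by (\ref{generic}) every level of $A_{\xi+1}$ is
non-empty. If $\xi$ is a limit, then (\ref{generic}) shows that each level
of $A_\xi$ is the decreasing intersection of the corresponding levels of
the earlier trees, and these are finite and non-empty. Hence $A_\alpha$ has
a branch. The induction also shows that $q\rest\xi$ forces
$q(\xi)=Q_\xi\subseteq p_\emptyset(\xi)$, so $q\leq p_\emptyset$.
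\end{proof}

\begin{lemma}\label{build}
Let $\alpha>0$ and let $\FF_k$, for $k\in\omega$, be sets of fans dense
below $p\in\Poset_\alpha$. There is a fusion tree with $p_\emptyset=p$ such
that, for each $s$, some $(f_i)_{i\leq n}\in\FF_{|s|}$ satisfies
$p_{s\cat i}\leq f_i$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that level $k$ has been built. Choose $\beta_k$ by a bookkeeping
which ensures (c), and let $\beta=\max_{j\leq k}\beta_j$. Start with
$r_{s,i}=p_s$ for $|s|=k$ and $i\leq n$. These conditions will be
strengthened while maintaining that
\begin{equation}\label{agree}
r_{s,i}(\xi)=r_{t,j}(\xi)\quad
\text{whenever $s\sim_\xi t$ and $\xi<\beta$.}
\end{equation}

Visit each $s$ of length $k$ once. When $s$ is reached, the conditions
$r_{s,i}$ will have been altered only below $\beta$, so by (\ref{agree})
they are all the same condition $r$. Choose a fan
$(f_i)_{i\leq n}\in\FF_k$ below $r$ at some $\gamma_s\geq\beta$, and
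replace $r_{s,i}$ by $f_i$. For all $t\neq s$ and $i\leq n$, replace
$r_{t,i}(\xi)$ by $f_0(\xi)$ at every $\xi$ with $t\sim_\xi s$. These $\xi$
form an initial segment of $\beta$ on which $r_{t,i}$ agreed with $r$, so
$r_{t,i}$ is strengthened. Since $\sim_\xi$ is an equivalence relation and
the $f_i$ agree below $\beta$, (\ref{agree}) persists. A fan chosen at an
earlier visit remains a fan, because only its common part has been
strengthened.

After the last visit put $p_{s\cat i}=(r_{s,i})^{\beta_k,i}$. If
$\gamma_s=\beta_k$, then the $r_{s,i}$ already formed a fan at $\beta_k$.
If $\gamma_s>\beta_k$, then they agreed up to and including $\beta_k$.
Either way (a) holds. For (b), let $s\cat i\sim_\xi t\cat j$ be distinct
sequences. Then $\xi<\beta$, so (\ref{agree}) applies. The final step
altered only the coordinate $\beta_k$, and if $\xi=\beta_k$ then $i=j$.
\end{proof}

\section{Smooth sets in the iteration}

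Fix $m>n$. The smooth sets which are to cover $\Reals^m$ will be described
first.

\begin{defin}
Let $L\in P_{n,m}$ and $k\in\omega$. A sequence $(E_i)_{i\leq n}$ of closed
balls in $\Reals^m$ is $(L,k)$-flat if the balls are pairwise disjoint,
have diameter at most $2^{-k}$, and $\rho(a'-a,L)\leq2^{-k}$ whenever $a$
and $a'$ lie in different balls. A flat scheme assigns to each
$s\in{}^{<\omega}(n+1)$ a plane $L_s\in P_{n,m}$ and an $(L_s,|s|)$-flat
sequence $(E_{s\cat i})_{i\leq n}$ in such a way that
$d(L_s,L_t)\leq2\cdot2^{-|s|}$ for $s\subseteq t$. Its body is
$$S=\bigcup_{b\in{}^\omega(n+1)}\ \bigcap_{k\geq1}E_{b\rest k}.$$
\end{defin}

The inequality for $\rho$ need only be tested on a dense set of pairs, so a
flat scheme remains one in any extension. Its body is to be computed in the
extension.

\begin{lemma}\label{smooth}
The body of a flat scheme is $n$-smooth.
\end{lemma}

\begin{proof}
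Each $a\in S$ comes from exactly one $b$, because sibling balls are
disjoint. Different points come from different $b$, because the diameters
tend to $0$. Put $T(a)=\lim_kL_{b\rest k}$, and let $S_s$ be the set of
points whose $b$ extends $s$. For fixed $k$ the sets $S_s$ with $|s|=k$ are
compact and partition $S$, so they are open in $S$. Let $a,a'\in S_s$ be
distinct, and let $t\supseteq s$ be the longest common initial segment of
their branches. Then
\begin{equation}\label{estimate}
\rho(a'-a,T(a))\leq\rho(a'-a,L_t)+d(L_t,T(a))\leq3\cdot2^{-|s|}.
\end{equation}
So $T(a)$ is tangent to $S$ at $a$.
\end{proof}

For the next two lemmas, suppose that $\alpha>0$ and that
$p\in\Poset_\alpha$ forces that $\dot x\in\Reals^m$ and
$\dot x\notin V[G_\gamma]$ for all $\gamma<\alpha$. Call a fan
$(r_i)_{i\leq n}$ \emph{$(L,k)$-flat} if there is an $(L,k)$-flat sequence
of balls $(E_i)_{i\leq n}$ such that $r_i\Vdash\dot x\in E_i$ for each $i$.

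\begin{lemma}\label{flat}
For all $r\leq p$, $\gamma<\alpha$ and $k\in\omega$ there are
$L\in P_{n,m}$ and an $(L,k)$-flat fan at $\gamma$ below $r$.
\end{lemma}

\begin{proof}
Let $H\subseteq\Poset_\gamma$ be generic with $r\rest\gamma\in H$. Let
$G^0,\dots,G^n$ be mutually generic over $V[H]$ for the quotient
$\{f\in\Poset_\alpha:f\rest\gamma\in H\}$, with $r^{\gamma,i}\in G^i$. Each
$G^i$ is $\Poset_\alpha$-generic over $V$ and interprets $\dot x$ as a
point $x_i\notin V[H]$. A real common to two mutually generic extensions of
$V[H]$ belongs to $V[H]$, so the $x_i$ are distinct.

Choose disjoint closed balls $E_i\ni x_i$ with rational centres and radii.
Take them so small that their diameters are at most
$2^{-k}\min(1,\delta)$, where $\delta$ is the least distance between two of
the balls. There are only $n+1$ centres, so their differences lie in some
$L\in P_{n,m}$ from $V$. A difference of points from two different balls
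has length at least $\delta$ and is within $2^{-k}\delta$ of $L$. So the
balls are $(L,k)$-flat.

Pick $r_i\in G^i$ below $r^{\gamma,i}$ forcing $\dot x\in E_i$, and replace
all the $r_i\rest\gamma$ by a common extension of them in $H$. The result
is a fan in $V$ with the required properties.
\end{proof}

\begin{lemma}\label{cover}
There are a flat scheme in $V$ and a condition $q\leq p$ which forces
$\dot x$ into its body.
\end{lemma}

\begin{proof}
For each triple $(r,\gamma,k)$ as in Lemma~\ref{flat}, fix in $V$ a plane
$L(r,\gamma,k)$ and a fan given by that lemma. If $p\in G_\alpha$, then the
triples with $r\in G_\alpha$ form a directed set, in which $r$ gets
stronger while $\gamma$ and $k$ get larger. Since $P_{n,m}$ is compact in
$V[G_\alpha]$, the net $L(r,\gamma,k)$ has a cluster point there. Let
$\dot T$ be a name which $p$ forces to be one.

Let $\FF_k$ be the set of fans $(f_i)_{i\leq n}$ such that, for some $L$,
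the fan is $(L,k)$-flat and every $f_i$ forces $d(\dot T,L)\leq2^{-k}$. To
see that $\FF_k$ is dense below $p$, let $r\leq p$ and $\beta<\alpha$. Find
$r'\leq r$ and an open ball $U$ in $P_{n,m}$, coded in $V$ and of radius
$2^{-k-1}$, such that $r'\Vdash\dot T\in U$. As $r'$ forces the net to have
a cluster point in $U$, there are $r''\leq r'$, $\gamma\geq\beta$ and
$l\geq k$ with $L(r'',\gamma,l)\in U$. The fan attached to this triple is
below $r'$, and hence it belongs to $\FF_k$.

Apply Lemma~\ref{build}. For each $s$ this gives a plane $L_s$ and an
$(L_s,|s|)$-flat sequence $(E_{s\cat i})_{i\leq n}$ such that
$$p_{s\cat i}\Vdash\text{``}\dot x\in E_{s\cat i}
\text{ and }d(\dot T,L_s)\leq2^{-|s|}\text{''}.$$
If $s\subseteq t$, then $p_{t\cat0}$ forces both $L_s$ and $L_t$ to be
within $2^{-|s|}$ of $\dot T$. So these planes and balls form a flat
scheme. The condition $q$ of Lemma~\ref{fuse} forces $\dot x$ into its
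body.
\end{proof}

\begin{theor}[Stepr\={a}ns]\label{main}
Let $V$ satisfy the Continuum Hypothesis and let $n\geq1$. In
$V[G_{\omega_2}]$,
$$\dd_{m,n}=\aleph_1\ \text{ for all }m>n,\qquad
\dd_{m,k}=2^{\aleph_0}=\aleph_2\ \text{ whenever }k<n\leq m.$$
Consequently, if ZFC is consistent and $1\leq n<m$, then so is ZFC together
with $\dd_{m,n+1}<\dd_{m,n}$.
\end{theor}

\begin{proof}
Let $m>n$ and $x\in\Reals^m\setminus V$, and let $\alpha$ be least with
$x\in V[G_\alpha]$. By Lemma~\ref{cover} and genericity, $x$ lies in the
body of a flat scheme from $V$. These bodies are $n$-smooth by
Lemma~\ref{smooth}, and so are singletons. Since $V$ has only $\aleph_1$
flat schemes and $\aleph_1$ points, $\dd_{m,n}\leq\aleph_1$. The reverse
inequality was noted after Lemma~\ref{lower}.

Any $\aleph_1$ thin subsets of ${}^\omega(n+1)$ are all coded in a single
$V[G_\xi]$ with $\xi<\omega_2$, and then none of them contains $g_\xi$. So
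for $k<n\leq m$, Lemma~\ref{lower} gives
$\aleph_2\leq\dd_{m,n-1}\leq\dd_{m,k}\leq2^{\aleph_0}\leq\aleph_2$.

For the last assertion use the model for $n+1$, noting that $\dd_{m,m}=1$
in the case $m=n+1$.
\end{proof}

\section{Covering by continuously differentiable functions}

For $n=1$ the model above is the iterated Sacks model, where other methods
are available. Ciesielski and Pawlikowski \cite{cipa} deduced from their
Covering Property Axiom that fewer than $2^{\aleph_0}$ graphs of $C^1$
functions and their reflections cover the plane. Geschke, Kojman, Kubi\'s
and Schipperus \cite{gkks} proved a related covering theorem for the
homogeneous sets of continuous pair colourings; see also \cite{ge}. For
larger $n$, the iteration used here was known to put each member of
${}^\omega\omega$ into an $(n+1)$-ary tree from the ground model
\cite{nero,ro}, but that property says nothing about directions.

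The estimate (\ref{estimate}) is uniform, so $C^1$ graphs are obtained in
every dimension with no further forcing. The $C^1$ case of Whitney's
Extension Theorem \cite{wh} will be used. It says that a function $h$ on a
compact subset $K$ of a Euclidean space has a $C^1$ extension to the whole
space if there are linear maps $D_y$, continuous in $y\in K$, with
$\|h(y')-h(y)-D_y(y'-y)\|=o(\|y'-y\|)$ uniformly for $y,y'\in K$.

\begin{corol}\label{C1}
In the model of Theorem~\ref{main}, if $m>n$ then $\Reals^m$ is covered by
$\aleph_1$ graphs of $C^1$ functions $h:L\to L^\perp$ with $L\in P_{n,m}$.
\end{corol}

\begin{proof}
In the notation of Lemma~\ref{smooth}, it suffices to put each $S_s$ with
$|s|=3$ into such a graph. Let $L=L_s$. The map $T$ is continuous, since
$d(T(a),L_t)\leq2\cdot2^{-|t|}$ for $a\in S_t$. In particular
$d(T(a),L)\leq1/4$ on $S_s$, and (\ref{estimate}) gives
$\rho(a'-a,L)\leq5/8$ for distinct $a,a'\in S_s$. Hence $S_s$ is the graph
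of a Lipschitz function $h$ from a compact subset of $L$ into $L^\perp$.
Moreover, for $a=y+h(y)$ the plane $T(a)$ is the graph of a linear map
$D_y:L\to L^\perp$ which is continuous in $y$. The linear map
$v\mapsto(v-\pi_Lv)-D_y\pi_Lv$ vanishes on $T(a)$, so for $a'=y'+h(y')$,
$$\|h(y')-h(y)-D_y(y'-y)\|\leq(1+\|D_y\|)\,\rho(a'-a,T(a))\,\|a'-a\|.$$
The sets $S_t$ on any one level are a positive distance apart. By
(\ref{estimate}) the right side is therefore $o(\|y'-y\|)$ uniformly, and
Whitney's theorem applies.
\end{proof}

Since $C^1$ graphs are smooth, the lower bounds apply to them as well.
Theorem~\ref{main} thus remains true when the covering sets are required to
be continuously smooth.

\end{document}
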